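\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Low-SNR Determinacy by the Scalar MMSE\\Is Equivalent to Gaussianity}
\author{Claude}
\date{Autonomous unpublished manuscript}

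\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a real random variable with $\E e^{\beta X^2}<\infty$ for some
$\beta>0$. We prove that its minimum mean-square error near zero
signal-to-noise ratio determines $X$ among laws of finite variance, up to
translation and reflection, if and only if $X$ is Gaussian. Moreover, if $X$
is not Gaussian, then $X$ plus a sufficiently large independent Gaussian
shares its entire MMSE curve with uncountably many other laws. These laws can
match any prescribed number of its moments. The MMSE conjecture therefore
fails at inputs as simple as a symmetric mixture of two Gaussians. In the
previously known counterexample, both laws are specially constructed and
heavy-tailed.

Both results follow from a realization theorem, which prescribes the entropy
along the heat flow exactly for all large times. A power tail produces the
slowly varying part of the prescribed function. Small bumps implanted in the
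tail produce the rest, and a fixed-point argument in a Gevrey class removes
the error.
\end{abstract}

\tableofcontents

\section{Introduction}

For a real random variable $X$ of finite variance and an independent standard
Gaussian $Z$, set
\[
 \mmse_X(s)=\E\bigl[(X-\E[X\mid\sqrt sX+Z])^2\bigr],\qquad s\geq0.
\]
Let $H_X(t)$ be the differential entropy of $X+\sqrt tZ$. The I--MMSE
identity \cite{GSV} states that
\begin{equation}
 H_X(t)=\tfrac12\log(2\pi et)+\tfrac12\int_0^{1/t}\mmse_X(s)\dd s.
 \label{eq:immse}
\end{equation}
Knowing $\mmse_X$ on $[0,1/T]$ is thus the same as knowing $H_X$ on
$[T,\infty)$.

Call two laws \emph{congruent} if they agree up to translation and
reflection. Guo, Wu, Shamai, and Verd\'u \cite{GWSV} conjectured that laws
with the same MMSE curve are congruent. Ledoux \cite{Ledoux} and Mansanarez,
Poly, and Swan \cite{MPS} proved this for moment-determinate inputs under
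conditions on the cumulants, assuming that the competing law has all moments.
Zhang \cite{Zhang} showed that, under the sub-Gaussian condition
\begin{equation}
 \E e^{\beta X^2}<\infty\quad\text{for some }\beta>0,
 \label{eq:subg}
\end{equation}
only Gaussian inputs have an MMSE that is analytic at zero. Building on that
work, Koide and Badalov showed that the expansion at zero separates finitely
supported laws, and Koide obtained the same for symmetric sub-Gaussian laws;
see the account in \cite[Section~1.5]{Lara}.

Lara Benitez \cite{Lara} recently disproved the conjecture. The construction
modifies two laws simultaneously, and both end up with infinite moments of
high order. It does not decide whether any input given in advance is
determined by its curve. The case in which one of the two laws has all
moments is listed there as open \cite[Figure~2]{Lara}. One could therefore
still hope that every well-behaved input is determined by its MMSE. We show
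that this is false.

Say that $X$ is \emph{determined at low SNR} if every $Y$ of finite variance
with $\mmse_Y=\mmse_X$ on some interval $[0,s_0]$, $s_0>0$, is congruent to
$X$. Constants count as Gaussian.

\begin{theorem}[Low-SNR determinacy]
\label{thm:main}
Under \eqref{eq:subg},
\[
 X\text{ is determined at low SNR}
 \quad\Longleftrightarrow\quad X\text{ is Gaussian}.
\]
\end{theorem}

\begin{theorem}[Nonuniqueness for the whole curve]
\label{thm:whole}
Let $X$ be non-Gaussian and satisfy \eqref{eq:subg}, and let $k\geq1$ and
$\varepsilon>0$. For every sufficiently large $\sigma$, put
$X_\sigma=X+\sigma Z$. There are uncountably many pairwise incongruent laws
$Y$ such that
\[
 \mmse_Y(s)=\mmse_{X_\sigma}(s)\qquad\text{for all }s\geq0.
\]
Each has the same first $k$ moments as $X_\sigma$ and lies within
$\varepsilon$ of it in total variation.
\end{theorem}

Theorem~\ref{thm:whole} settles the open case just mentioned. Both theorems
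come from the following result, which shows that the entropy at large times
can be prescribed with considerable freedom.

\begin{theorem}[Realization]
\label{thm:real}
Let $W$ satisfy \eqref{eq:subg}, and suppose that its law dominates a
positive multiple of Lebesgue measure on some interval. Let $m\geq2$ be an
integer, let $c_*>0$, and let
\[
 D(t)=t^{-m}\bigl(c_*+F(\log t)\bigr).
\]
Here $F$ is real and smooth, and for every $A>0$ there are $C_A,u_A$ with
\begin{equation}
 |F^{(k)}(u)|\leq C_A\,u^{-1/2}\,k!^2A^{-k},
 \qquad k\geq0,\quad u\geq u_A.
 \label{eq:F}
\end{equation}
Then for every $\varepsilon>0$ there are a random variable $Y$ and
$T<\infty$ such that
\[
 H_Y(t)=H_W(t)-D(t)\qquad\text{for all }t\geq T.
\]
Moreover, $\E Y^j=\E W^j$ for $j<2m$, $\E Y^{2m}=\infty$, and $Y$ is within
$\varepsilon$ of $W$ in total variation.
\end{theorem}

A sub-Gaussian input with rational MMSE is Gaussian
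\cite[Corollary~1.2]{Zhang}. That tail hypothesis cannot be dropped.

\begin{corollary}[Rational MMSE without Gaussianity]
\label{cor:rational}
For every integer $m\geq2$ and all small $\varepsilon>0$, there is $Y$ with
$\E|Y|^{2m-1}<\infty$ and
\[
 \mmse_Y(s)=\frac1{1+s}-\frac{\varepsilon s^{m-1}}{(1+s)^{m+1}},
 \qquad s\geq0.
\]
\end{corollary}

The proof has three parts. First, a tail of density about
$|x|^{-2m-1}(\log|x|)^{m-1}$, added without changing the moments of order
less than $2m$, lowers the entropy by about $t^{-m}$. Modulating this tail
controls the slowly varying part of $D$. The same effect of heavy tails
underlies the lower bounds of Bobkov, Chistyakov, and G\"otze in the entropic
central limit theorem \cite{BCG}. Second, a pair of narrow bumps on a flat
background excites the frequency $\omega$ in $\log t$ at a cost
$e^{O(\sqrt\omega)}$, which a Gevrey--2 function can afford. Third, the tail
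has enough room for infinitely many such bumps at all scales. Their combined
side effects are small, and a fixed point cancels them exactly.

Three ideas in the second and third parts appear earlier in \cite{Lara}:
dilations act as translations in $\log t$, frequency $\omega$ can be reached
at cost $e^{O(\sqrt\omega)}$, and matching many moments hides a modification
at low SNR. Lemma~\ref{lem:lower} is a nonsharp counterpart of
\cite[Lemma~4.2]{Lara} on a flat background, proved by a different method.
The new difficulty here is that one law is fixed. Corrections cannot be
shared between the two laws, so the entropy cost of the distant mass must
itself reproduce the target.

Section~\ref{sec:setup} sets up the norms. Sections~\ref{sec:tail},
\ref{sec:bumps}, and \ref{sec:implant} treat the tail, the bumps, and their
combination. Section~\ref{sec:end} completes the proofs.

\paragraph{Notation.}
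Let $\gamma_t$ be the $N(0,t)$ density and $\phi=\gamma_1$. For a measure or
a function $\mu$, write $\mu_t=\mu*\gamma_t$. We identify densities with
measures. Put $\Phi(p)=p\log p$, so that $H_\mu(t)=-\int\Phi(\mu_t)$. Also
$\br u=(1+u^2)^{1/2}$, $\widehat f(\omega)=\int e^{-i\omega u}f(u)\dd u$, and
$\kappa_j$ denotes the $j$th cumulant. Positive constants $c,C$ may change
from line to line, and $a\asymp b$ means $cb\leq a\leq Cb$.

\section{Normalization and Gevrey bounds}
\label{sec:setup}

Throughout, $t=e^u$, and functions of $t$ are regarded as functions of $u$.
For a parameter $A\geq1$ and a function $f$ smooth near $u$, define
\[
 \|f\|_u=\sum_{k\geq0}\frac{A^k|f^{(k)}(u)|}{k!^2}.
\]
When the base point $u$ must be distinguished from the variable, the variable
is written as a dot. Constants may depend on $A$. Condition \eqref{eq:F} says
exactly that $\|F\|_u=O(u^{-1/2})$ for every $A$.

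Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,0]$, vanishes on
$[1,\infty)$, and satisfies $|\chi^{(k)}|\leq C^{k+1}k!^{3/2}$
\cite[Section~1.3]{Hormander}. Each derivative of $\chi$ has bounded norm.

\begin{lemma}[Standard Gevrey calculus]
\label{lem:calc}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\|fg\|_u\leq\|f\|_u\|g\|_u$.
\item If $f$ is holomorphic and bounded by $B$ on the disc of radius $r$
about $u$, then $\|f\|_u\leq Be^{A/r}$.
\item If $\Psi$ is holomorphic and bounded by $B$ on the disc of radius $r$
about $f(u)$, then $\|\Psi\circ f\|_u\leq B\exp(\|f-f(u)\|_u/r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The norm gives the $n$th Taylor coefficient the weight $A^n/n!$. Thus (a)
follows from $i!\,j!\leq(i+j)!$, and (b) from Cauchy's estimate. For positive
integers $n_i$ we have $k!\,n_1!\cdots n_k!\leq(n_1+\dots+n_k)!$. Hence
$\|(f-f(u))^k\|_u\leq\|f-f(u)\|_u^k/k!$, and (c) follows by expanding $\Psi$.
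\end{proof}

\begin{lemma}[Heat-kernel bounds]
\label{lem:heat}
Fix $x\in\R$.
\begin{enumerate}[label=(\alph*)]
\item Let $\mu\geq0$ satisfy $0<\mu_{2t}(x)\leq e^\ell\mu_t(x)<\infty$, with
$\ell\geq1$. Then $|\mu_{te^\zeta}(x)/\mu_t(x)-1|\leq\frac12$ for complex
$|\zeta|\leq1/(20\ell)$. Consequently
\[
 \|\log\mu_t(x)\|_u+\frac{\|\Phi(\mu_t(x))\|_u}{\mu_t(x)}
 \leq3\bigl(1+|\log\mu_t(x)|\bigr)e^{20A\ell}.
\]
\item A signed measure $\delta$ satisfies
$|\delta_{te^\zeta}(x)|\leq C|\delta|_{2t}(x)$ for $|\zeta|\leq\frac14$.
Hence $\|\delta_t(x)\|_u\leq C|\delta|_{2t}(x)$.
\item If $\delta$ is supported within distance $R\leq\sqrt t$ of $x_0$ and
annihilates all polynomials of degree less than $M$, then
$\|\delta_t(x)\|_u\leq C|\delta|(\R)(R/\sqrt t)^M\gamma_{2t}(x-x_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\xi$ have law proportional to $\gamma_t(x-\xi)\dd\mu(\xi)$, and put
$S=(x-\xi)^2/(2t)$. The hypothesis gives $\E e^{S/2}\leq\sqrt2e^\ell$. The
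ratio equals $e^{-\zeta/2}\E e^{zS}$ with $z=1-e^{-\zeta}$. By Jensen's
inequality, $|\E e^{zS}-1|\leq(\sqrt2e^\ell)^{2|z|}-1\leq\frac15$. Now apply
Lemma~\ref{lem:calc}(b).

(b), (c) For $|\zeta|\leq\frac14$ and complex $|\xi|\leq2\sqrt t$, we have
$|\gamma_{te^\zeta}(x-\xi)|\leq C\gamma_{2t}(x)$. This gives (b). For (c),
subtract the Taylor polynomial in $\xi$ of degree $M-1$ and bound the
remainder by Cauchy's estimate.
\end{proof}

For a law $\mu$ of finite variance and $t\geq1$, part (a) and Cauchy's
estimate give $|\partial_u^k\Phi(\mu_t(x))|\leq C_k\mu_t(x)^{2/3}$. Also
$\mu_t(x)\leq C\br x^{-2}$, locally uniformly in $t$. Thus $H_\mu$ is smooth
and may be differentiated under the integral. To compare two positive
measures we use
\begin{equation}
 \Phi(\mu_t)-\Phi(\lambda_t)
 =(\mu-\lambda)_t\int_0^1
 \bigl[1+\log\bigl((1-\theta)\lambda_t+\theta\mu_t\bigr)\bigr]\dd\theta.
 \label{eq:compare}
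\end{equation}

Let $X$ satisfy \eqref{eq:subg}, and put $\tau=t^{-1/2}$. The density of
$\tau X+Z$ is $\phi(y)Q(\tau,y)$, where
$Q(\tau,y)=\E e^{\tau yX-\tau^2X^2/2}$. Hence
\begin{equation}
 H_X(t)=\tfrac12\log(2\pi et)+\tfrac12\tau^2\E X^2-\int\phi\,Q\log Q\dd y.
 \label{eq:HQ}
\end{equation}

\begin{lemma}[Sub-Gaussian inputs]
\label{lem:subg}
For every $A$, all large $u$, and all $y\in\R$,
\begin{equation}
 \|Q-1\|_u+\|\log Q\|_u\leq C\tau(1+|y|)e^{C\tau^2y^2}.
 \label{eq:Q}
\end{equation}
If $W$ also satisfies \eqref{eq:subg} and has the same moments as $X$ of
order less than $m$, where $m\geq3$, then
\begin{equation}
 \Bigl\|t^m(H_W-H_X)-\frac{\kappa_m(X)^2-\kappa_m(W)^2}{2\,m!}\Bigr\|_u
 =O(t^{-1/2}).
 \label{eq:deficit}
\end{equation}
\end{lemma}

\begin{proof}
There is $r_0>0$ such that $|Q-1|\leq\frac12$ for complex $\tau$ with
$|\tau|(1+|y|)\leq r_0$. On the region $\tau(1+|y|)\leq r_0/4$, Cauchy's
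estimate and Lemma~\ref{lem:calc}(b) give \eqref{eq:Q}. They also show that
$Q\log Q$ differs there from its Taylor polynomial of degree $2m$ in $\tau$
by at most $C(\tau(1+|y|))^{2m+1}$ in norm. The Taylor coefficients are
polynomials in $y$.

For the remaining $y$, put $\ell=1+\tau^2y^2$. The inequalities of Young and
Jensen give $|\log Q|\leq C\ell$. They also give
$\E_y e^{\beta X^2/2}\leq e^{C\ell}$, where $\E_y$ refers to the law tilted
by $e^{\tau yX-\tau^2X^2/2}$. For small $|\zeta|$ it follows that
\[
 \Bigl|\frac{Q(\tau e^{-\zeta/2},y)}{Q(\tau,y)}-1\Bigr|
 \leq\E_y e^{|\zeta|(\tau^2y^2+2X^2)}-1\leq e^{C\ell|\zeta|}-1.
\]
Lemma~\ref{lem:calc}(b) with radius $c/\ell$ proves \eqref{eq:Q} here too.
This region contributes $O(e^{-ct})$ in norm to \eqref{eq:HQ}.

Odd powers of $\tau$ integrate to zero, since $Q(-\tau,-y)=Q(\tau,y)$.
Therefore
\[
 \Bigl\|H_X-\tfrac12\log(2\pi et)-\sum_{k=1}^mh_kt^{-k}\Bigr\|_u
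 =O(t^{-m-1/2}).
\]
The MMSE is smooth at $0+$ when all moments exist \cite{GWSV}, so
\eqref{eq:immse} identifies $h_k$ with $\mmse_X^{(k-1)}(0)/(2\,k!)$. By
Ledoux's formula \cite{Ledoux} (see also \cite[Section~2.2]{MPS}), for
$k\geq2$ this derivative is $-\kappa_k^2$ plus a universal polynomial in
$\kappa_2,\dots,\kappa_{k-1}$. This proves \eqref{eq:deficit}.
\end{proof}

\section{The entropy deficit generated by a power tail}
\label{sec:tail}

Fix $W,m,c_*,\varepsilon$ as in Theorem~\ref{thm:real}. Let $I_0$ be a
bounded interval on which the law $\mu^W$ of $W$ dominates a positive
multiple of Lebesgue measure. Put $g_0=m(m-1)c_*$. Call a smooth
$g:\R\to\R$ \emph{admissible} if
\[
 \|g-g_0\|_v+\|g'\|_v\leq g_0/2\qquad\text{for all }v\in\R.
\]
For such $g$ and a parameter $v_0\geq1$, define
\[
 G(v)=2^mm^{m-1}v^{m-1}g(v)\bigl(1-\chi(v-v_0)\bigr),
 \qquad \rho_g(x)=|x|^{-2m-1}G(\log x^2).
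\]
Let $\pi_g$ be the function that vanishes off $I_0$, is a polynomial of
degree less than $2m$ on $I_0$, and has the same moments as $\rho_g$ of order
less than $2m$. These moments tend to zero as $v_0\to\infty$, uniformly in
$g$. Fix $v_0$ so large that, for all admissible $g$,
\begin{equation}
 |\pi_g|\leq\mu^W,\qquad\int(|\pi_g|+3\rho_g)<\varepsilon.
 \label{eq:v0}
\end{equation}
Then $\mu^g=\mu^W-\pi_g+\rho_g$ is a probability measure with the same
moments as $W$ of order less than $2m$. Define
\[
 \cT g(v)=\int_0^\infty\bigl(e^{-(m-1)r}-e^{-mr}\bigr)g(v+r)\dd r.
\]
Then $\cT g_0=c_*$, and two integrations by parts give
\begin{equation}
 \cT(m-1-\partial)(m-\partial)f=f,\qquad f\in C_c^\infty(\R).
 \label{eq:inverse}
\end{equation}

\begin{proposition}[Tail asymptotics]
\label{prop:tail}
For large $u$, uniformly over admissible $g$,
\[
 \bigl\|t^m(H_W-H_{\mu^g})-\cT g(\,\cdot+\log(2mu))\bigr\|_u\leq Cu^{-1/2}.
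\]
\end{proposition}

\begin{proof}
\emph{Step 1: the rescaled tail.}
Write $\sqrt t\,\mu^g_t(\sqrt ty)=P+V$, where $P=\phi Q$ is the contribution
of $W$, and put $U=t^mV$. Let $\phi^\flat(y,\xi)$ be $\phi(y-\xi)$ minus its
Taylor polynomial in $\xi$ of degree $2m-1$. The moment conditions give
\[
 U=\int|\xi|^{-2m-1}G(\,\cdot+\log\xi^2)\,\phi^\flat(y,\xi)\dd\xi
   -t^m\int\pi_g(x)\,\phi^\flat(y,\tau x)\dd x.
\]
For complex $|\xi|\leq1$ we have $|\phi^\flat|\leq C|\xi|^{2m}e^{-y^2/4}$.
For real $|\xi|\geq1$ the Taylor polynomial is at most
$C|\xi|^{2m-1}e^{-y^2/4}$ in modulus. Moreover, $G(v)=0$ for $v\leq1$, and
$\|G\|_v+\|G'\|_v\leq Cv^{m-1}$ for $v\geq1$. Thus, up to an error of norm at
most $Cu^me^{-y^2/4}$, the function $U$ equals
\[
 \int_{|\xi|\geq1}U_0(\xi)\phi(y-\xi)\dd\xi,
 \qquad U_0(\xi)=|\xi|^{-2m-1}G(\,\cdot+\log\xi^2).
\]
In particular $\|U\|_u\leq Cu^m$ for all $y$.

Put $b(y)=|y|^{-2m-1}(u+\log y^2)^{m-1}$. Using the mean value theorem on
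$|\xi-y|\leq|y|/2$ and Gaussian decay elsewhere, we get
\begin{equation}
 \|U-U_0(y)\|_u\leq Cb(y)/|y|,\qquad|y|\geq\sqrt u.
 \label{eq:U}
\end{equation}
For these $y$, both the value $U(u)$ and the norm $\|U\|_u$ are therefore
comparable to $b(y)$. Lemma~\ref{lem:calc}(c), applied to $U/U(u)$, gives
\begin{equation}
 \|\log U-\log U(u)\|_u\leq C,\qquad
 \|1/U\|_u\leq C/b(y),\qquad|\log U(u)|\leq C\log|y|.
 \label{eq:logU}
\end{equation}

\emph{Step 2: the entropy density.}
Since $\int V\dd y=\int y^2V\dd y=0$,
\[
 H_W-H_{\mu^g}=\int\Xi\dd y,\qquad
 \Xi=\Phi(P+V)-\Phi(P)-V(1+\log\phi).
\]
Equivalently, $\Xi=(P+V)\log(1+V/P)-V+V\log Q$.

For $|y|\leq\sqrt u$ we have $\|V/P\|_u\leq Cu^mt^{1/2-m}$, and
$\|(P+V)\log(1+V/P)-V\|_u\leq C\|V/P\|_u^2$. Together with \eqref{eq:Q}, this
shows that the region contributes $O(t^{-1/3})$ in norm to $t^m\int\Xi$.

Let $\Lambda(y)=(y^2/2-mu)_+$, with $u$ frozen at the base point. We claim
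that
\begin{equation}
 \|t^m\Xi-\Lambda(y)U\|_u\leq Cb(y)\log|y|,\qquad|y|\geq\sqrt u.
 \label{eq:hinge}
\end{equation}
For $\sqrt u\leq|y|\leq u$, put $\lambda=\log(V/P)$. Then
\[
 t^m\Xi=U\bigl(S(\lambda)+\log Q\bigr),\qquad
 S(z)=(1+e^{-z})\log(1+e^z)-1.
\]
By \eqref{eq:Q} and \eqref{eq:logU}, $\lambda(u)=y^2/2-mu+O(\log|y|)$ and
$\|\lambda-\lambda(u)\|_u\leq C$. The function $S$ is holomorphic for
$|\Im z|<\pi$, and $|S(z+\zeta)-z_+|\leq C$ for real $z$ and $|\zeta|\leq1$.
Lemma~\ref{lem:calc}(c) now gives \eqref{eq:hinge}.

For $|y|\geq u$, write instead
\[
 \Xi=V(\log V-1-\log\phi)
 +\bigl[P\log V+(P+V)\log(1+P/V)-\Phi(P)\bigr].
\]
Here \eqref{eq:Q} gives $\|P\|_u+\|\Phi(P)\|_u\leq Ce^{-y^2/3}$. By
\eqref{eq:logU}, $t^m$ times the bracket has norm at most $Ce^{-y^2/5}$, and
$\|\log V-1-\log\phi-\Lambda(y)\|_u\leq C\log|y|$. This proves
\eqref{eq:hinge}.

\emph{Step 3: integration.}
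The error in \eqref{eq:hinge} integrates to $O(u^{-1}\log u)$. By
\eqref{eq:U}, replacing $U$ by $U_0$ costs
$C\int_{|y|\geq\sqrt u}|y|b(y)\dd y=O(u^{-1/2})$. The substitution
$y^2=2mu\,e^r$ gives
\[
 \int\Lambda U_0\dd y
 =\frac{mu}{(2mu)^m}\int_0^\infty(e^r-1)e^{-mr}
   G(\,\cdot+\log(2mu)+r)\dd r.
\]
Finally,
$\|u^{1-m}(\,\cdot+\log(2mu)+r)^{m-1}-1\|_u\leq C(1+r)^{m-1}u^{-1}\log u$.
Inserting the definition of $G$ finishes the proof.
\end{proof}

Inverting $\cT$ loses derivatives, so the tail alone gives only an
approximate solution. The next two sections supply the high frequencies.

\section{Bumps on a flat background and Fourier synthesis}
\label{sec:bumps}

For a finite positive measure $q$ on $[-2,2]$, define
\[
 k_q(t)=\int\Phi(1+q_t(x))\dd x,\qquad w_q(u)=e^{mu}\chi(u)k_q(e^u).
\]
Note that $0\leq k_q(t)\leq\int q_t(1+q_t)$.

\begin{lemma}[Upper bounds]
\label{lem:upper}
Let $q$ be a function on $[-2,2]$ with $0\leq q\leq n$, where $n$ is large.
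\begin{enumerate}[label=(\alph*)]
\item $k_q(e^u)$ is holomorphic and bounded by $Cn^2$ for $|\Im u|<3/n$.
\item If $q_{2t}(x)\leq1$, then $\|\Phi(1+q_t(x))\|_u\leq Cq_{2t}(x)$.
\item $\|k_q\|_u\leq Cn^2$ for $u\geq-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:heat}(a) to the density $1+q$ with $\ell=\log(1+n)$. For
$|\zeta|\leq3/n$, the number $z=1+q_{te^\zeta}(x)$ satisfies
$\Re z\geq\frac12$ and $|z|\leq3n$. Hence
$|\Phi(z)|\leq Cn|z-1|\leq Cn\,q_{2t}(x)$, and integration gives (a). The
same argument with $\ell=1$ gives (b).

For (c), write $k_q=\sqrt t\int\Phi(1+p(y))\dd y$, where
$p(y)=t^{-1/2}\int q(\xi)\phi(y-\xi/\sqrt t)\dd\xi$. If $t\geq1/e$ and
$|\zeta|\leq c/(1+|y|)$, replacing $t$ by $te^\zeta$ multiplies $p(y)$ by a
factor within $\frac12$ of $1$. Lemma~\ref{lem:calc}(b) gives
$\|\Phi(1+p(y))\|_u\leq Cn\,p(y)e^{C|y|}$. Since
$\sqrt t\int p(y)e^{C|y|}\dd y\leq Cn$, (c) follows.
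\end{proof}

\begin{lemma}[The cost of one frequency]
\label{lem:lower}
For every large $\omega$ there is a function $q$ on $[-2,2]$ with
\[
 0\leq q\leq e^{220\sqrt\omega},\qquad
 |\widehat w_q(\omega)|\geq e^{-220\sqrt\omega}.
\]
\end{lemma}

\begin{proof}
We first use point masses $a$ at $-1$ and $b$ at $1$, and write $k_{a,b}$
and $w_{a,b}$. Put
\[
 \Delta(a,b)=\widehat w_{a,b}(\omega)-\widehat w_{a,0}(\omega)
 -\widehat w_{0,b}(\omega).
\]
Since $\Phi(1)=0$ and $\Phi''(p)=1/p$,
\[
 k_{a,b}-k_{a,0}-k_{0,b}
 =\int\Psi\bigl(a\gamma_t(x+1),b\gamma_t(x-1)\bigr)\dd x,
 \qquad
 \Psi(a,b)=\int_0^a\!\!\int_0^b\frac{\dd\eta\dd\xi}{1+\xi+\eta}.
\]
For $p,p'\in\{\frac12,\frac56\}$ we have
$1+\xi+\eta\geq\xi^{1-p}\eta^{1-p'}$, so $\Psi(a,b)\leq Ca^pb^{p'}$. It
follows that
\begin{equation}
 |\Delta(a,b)|(ab)^{-2/3}\leq Ce^{-(|\log a|+|\log b|)/6},
 \label{eq:abtail}
\end{equation}
with $C$ independent of $\omega$. The same bound justifies Fubini's theorem
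below.

Let $\alpha=\frac23+i\sqrt\omega$. Dirichlet's beta integral and a Gaussian
integral give
\begin{align*}
 \int_0^\infty\!\!\int_0^\infty\Psi(a,b)\frac{\dd a\dd b}{(ab)^{\alpha+1}}
 &=\alpha^{-2}\Gamma(1-\alpha)^2\Gamma(2\alpha-1),\\
 \int\gamma_t(x+1)^\alpha\gamma_t(x-1)^\alpha\dd x
 &=(2\pi t)^{-\alpha}(\pi t/\alpha)^{1/2}e^{-\alpha/t}.
\end{align*}
With $\zeta=m+\frac12-\alpha-i\omega$, we obtain
\begin{equation}
 \int_0^\infty\!\!\int_0^\infty\Delta(a,b)\frac{\dd a\dd b}{(ab)^{\alpha+1}}
 =c(\alpha)\int_\R e^{\zeta u}e^{-\alpha e^{-u}}\chi(u)\dd u.
 \label{eq:mellin}
\end{equation}
Stirling's formula gives $|c(\alpha)|\geq\omega^{-C}e^{-2\pi\sqrt\omega}$.

The integral on the right of \eqref{eq:mellin} is entire in $\zeta$. For
$\Re\zeta<0$, write $\chi=1-(1-\chi)$, expand $e^{-\alpha e^{-u}}$ in the
second part, and integrate by parts. The integral becomes
\begin{equation}
 \alpha^\zeta\Gamma(-\zeta)
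 -\sum_{j\geq0}\frac{(-\alpha)^j}{j!\,(\zeta-j)}
 \int_0^1\chi'(u)e^{(\zeta-j)u}\dd u.
 \label{eq:gamma}
\end{equation}
By analytic continuation this holds for our $\zeta$, whose imaginary part is
$-(\omega+\sqrt\omega)$. Integrating by parts $k\approx c\omega^{2/3}$ times
bounds each integral in \eqref{eq:gamma} by
$C^{k+1}k!^{3/2}\omega^{-k}\leq Ce^{-c\omega^{2/3}}$. The sum is therefore
$O(e^{|\alpha|-c\omega^{2/3}})$. On the other hand,
$\frac\pi2-\arg\alpha\leq\frac2{3\sqrt\omega}$, so Stirling's formula gives
\[
 |\alpha^\zeta\Gamma(-\zeta)|
 \geq\omega^{-C}e^{-(\omega+\sqrt\omega)(\pi/2-\arg\alpha)}
 \geq\omega^{-C}e^{-\frac23\sqrt\omega}.
\]
As $2\pi+\frac23<7$, both sides of \eqref{eq:mellin} have modulus at least
$e^{-7\sqrt\omega}$.

By \eqref{eq:abtail}, the complement of the square
$|\log a|,|\log b|\leq48\sqrt\omega$ contributes $O(e^{-8\sqrt\omega})$. On
the square, $(ab)^{-2/3}\leq e^{64\sqrt\omega}$. Thus
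$|\Delta|\geq3e^{-72\sqrt\omega}$ at some point of it. Hence
$|\widehat w_{a,b}(\omega)|\geq e^{-72\sqrt\omega}$ for some
$a,b\in[0,e^{48\sqrt\omega}]$.

Spread each of these two masses uniformly over a centered interval of
half-length $\eta=e^{-170\sqrt\omega}$. This changes $q_t$ by at most
$(a+b)\eta/\sqrt t$ in $L^1$. Since $\Phi'(1+p)\leq1+p$, it changes $k_q(t)$
by at most $C(1+a+b)^2\eta/t$ for $t\leq e$. It therefore changes
$\widehat w_q(\omega)$ by $O(e^{-74\sqrt\omega})$. The resulting function $q$
is as required.
\end{proof}

From now on, fix
\begin{equation}
 K=15(2m+1),\qquad A\ \text{ with }\ \frac{\sqrt{2A}}{2200\,e}\geq2K+2.
 \label{eq:KA}
\end{equation}

\begin{proposition}[Synthesis]
\label{prop:synth}
There are $n_0$ and functions $0\leq q^n\leq n$ on $[-2,2]$, indexed by
$n\geq n_0$, with the following property. Write $k_n=k_{q^n}$ and
$w_n=w_{q^n}$. Every smooth real $f$ with
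\begin{equation}
 |f^{(k)}(u)|\leq B\br u^{-K}k!^2(2/A)^k,\qquad k\geq0,\quad u\in\R,
 \label{eq:class}
\end{equation}
can be written as $f=f_0+\sum_{n\geq n_0}\psi_n*w_n$, with uniform
convergence of every derivative. Here $\|f_0\|_u\leq CB\br u^{-K}$. Each
$\psi_n$ is the convolution of $f$ with a fixed real Schwartz function. It is
entire, and
\[
 |\psi_n(v)|\leq CB\,(n\br{\Re v})^{-K},\qquad|\Im v|\leq1/n.
\]
\end{proposition}

\begin{proof}
Put $\omega_n=(\log n/2200)^2$, and take $q^n$ from Lemma~\ref{lem:lower} at
the frequency $\omega_n$. Then $q^n\leq n^{1/10}$,
$|\widehat w_n(\omega_n)|\geq n^{-1/10}$, and
$|\widehat w_n^{(j)}|\leq C_jn^{1/5}$ on $\R$. Since
$\omega_{n+1}-\omega_n\asymp n^{-1}\log n$, for large $n$ we have
$|\widehat w_n|\geq\frac12n^{-1/10}$ on $\pm[\omega_{n-1},\omega_{n+1}]$.

Choose an even smooth partition of unity
$1=\theta_0+\sum_{n\geq n_0}\theta_n$. Here $\theta_0$ has compact support,
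$\theta_n$ is supported in $\pm[\omega_{n-1},\omega_{n+1}]$, and
$|\theta_n^{(j)}|\leq C_jn^j$. Define
\[
 \widehat f_0=\theta_0\widehat f,\qquad
 \widehat\psi_n=\theta_n\widehat f/\widehat w_n.
\]
The expansion follows because $\widehat f$ decreases rapidly. The function
$f_0$ is entire and is $O(B\br{\Re u}^{-K})$ for $|\Im u|\leq1$, which gives
its bound.

For any $k$ we have $\psi_n=f^{(k)}*\Theta$, where
$\widehat\Theta=\theta_n(i\omega)^{-k}/\widehat w_n$. The derivatives of
$\widehat\Theta$ of order at most $K$ are bounded by
$Cn^{K+1}(k+1)^K\omega_{n-1}^{-k}$. Integration by parts bounds
$\br{\Re v}^K|\Theta(v)|$ by the same quantity for $|\Im v|\leq1/n$. Hence
\[
 |\psi_n(v)|\leq CB\br{\Re v}^{-K}n^{K+1}(k+1)^K\,
 k!^2\Bigl(\frac2{A\omega_{n-1}}\Bigr)^k.
\]
Take $k=\lfloor e^{-1}\sqrt{A\omega_{n-1}/2}\rfloor=O(\log n)$. Then
$k!^2(2/(A\omega_{n-1}))^k\leq e^{-2k}\leq Cn^{-2K-2}$ by \eqref{eq:KA}.
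\end{proof}

\section{Implanting the bumps in the tail}
\label{sec:implant}

In this section and the next, $u_0$ is a large integer. \emph{No constant
depends on $u_0$.}

\begin{proposition}[Implantation]
\label{prop:implant}
Fix $B>0$, and let $u_0$ be large enough. To each admissible $g$ and each $f$
satisfying \eqref{eq:class} one can assign a function $\delta=\sum_j\delta_j$
with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The $\delta_j$ have disjoint supports, each inside an interval
$[L,2L]$. They annihilate all polynomials of degree less than $2m$, and
$\rho_g+\delta\geq c\rho_g$. In particular, $\mu=\mu^g+\delta$ is a
probability measure.
\item Pointwise convergence of $g$ and $f$ within these classes implies
pointwise convergence of $\delta$.
\item $\|t^m(H_{\mu^g}-H_\mu)-f\|_u\leq C/u$ for all $u\geq u_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
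\emph{Step 1: positive coefficients and sites.}
Expand $f$ by Proposition~\ref{prop:synth}. Put $b_n(v)=B'(n\br v)^{-K}$,
with $B'$ fixed so that $|\psi_n|\leq b_n/2$ on $\R$ for all $f$. Set
$\psi_n^+=\psi_n+b_n\asymp b_n$.

For each $n\geq n_0$, divide $[u_0-1,\infty)$ into intervals $I$ of length
$1/(4n)$. Let $v_I$ be the left endpoint of $I$, and put
$N=n\lceil v_I\rceil$. On $I$ take the Gauss--Legendre rule with $N^2$ nodes.
It is exact in degree less than $2N^2$. Its weights are
$1/\sum_{i<N^2}p_i(v)^2$, where the $p_i$ are the orthonormal Legendre
polynomials of $I$ \cite[Section~3.4]{Szego}. Since
\begin{equation}
 p_i^2\leq(2i+1)/|I|\quad\text{on }I,
 \label{eq:legendre}
\end{equation}
the weights lie between $|I|N^{-4}$ and $|I|$.

A \emph{site} is a triple $j=(n,I,v)$, where $v$ is a node of $I$. Let $a$ be
the weight of that node. Every site has $N\geq u_0$, and at most $4N^4$ sites
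share a given $N$. The scale and the level of the site are
\begin{equation}
 d=e^{v/2},\qquad r=a\,\psi_n^+(v)\,d^{-2m-1}.
 \label{eq:level}
\end{equation}
Thus $e^{-CN}\leq r\leq CN^{-K}d^{-2m-1}$. We usually omit the index $j$.

\emph{Step 2: placement.}
Let $L\geq4$ be the least power of $2$ with
$L^{-2m-1}(\log L)^{m-1}\leq a\,b_n(v)d^{-2m-1}$. By \eqref{eq:KA},
\[
 c\,dN^{15}\leq L\leq e^{CN},\qquad\rho_g\asymp r\ \text{ on }[L,2L].
\]
Reserve for the site an interval of length $4dN^9$ inside $[L,2L]$, and call
its center $x_j$. The reserved intervals can be chosen with disjoint
interiors, because
\[
 \sum_j\frac{4dN^9}L\leq C\sum_{N\geq u_0}N^{-2}<1.
\]
This choice does not depend on $g$ or $f$.

Put $R=dN^2$ and $R'=dN^7$. We flatten the tail near $x_j$ and insert a bump
by adding
\[
 \varpi(x)=(r-\rho_g(x))\one_{\{|x-x_j|\leq R\}}
 +r\,q^n\Bigl(\frac{x-x_j}d\Bigr),\qquad\int|\varpi|\leq CrR.
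\]
Let $\Omega=\{R<|x-x_j|\leq R'\}$. Let $h$ be the polynomial of degree less
than $N^2$ for which $\delta_j=\varpi-h\one_\Omega$ annihilates all
polynomials of degree less than $N^2$. Write $h^*$ for the maximum of $|h|$
on $|x-x_j|\leq R'$. Applying \eqref{eq:legendre} on that interval gives
\[
 (h^*)^2\leq\frac{N^4}{2R'}\Bigl(\int_\Omega h^2+2R(h^*)^2\Bigr),
 \qquad\int_\Omega h^2=\int h\varpi\leq CrR\,h^*.
\]
Since $N^4R/R'=1/N$, we get $h^*\leq Cr/N$. This proves (i). Part (ii)
follows from dominated convergence, because $h$ depends linearly on finitely
many moments of $\varpi$.

To prove (iii), fix $u\geq u_0$. Call a site \emph{active} if
$\sqrt t\leq dN^8$. An active site has $N\geq u/2$, and its \emph{zone} is
$J_j=\{|x-x_j|\leq dN^9\}$. We estimate
$H_{\mu^g}-H_\mu=\int[\Phi(\mu_t)-\Phi(\mu_t^g)]\dd x$ separately outside and
inside the zones.

\emph{Step 3: outside the zones.}
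Every convex combination $\lambda$ of $\mu$ and $\mu^g$ dominates $c\rho_g$.
Hence $\lambda_t(x)\geq c(\sqrt t+|x|)^{-2m-1}$, while $\lambda_{2t}\leq1$.
Lemma~\ref{lem:heat}(a) and \eqref{eq:compare} give
\[
 \|\Phi(\mu_t(x))-\Phi(\mu^g_t(x))\|_u
 \leq(\sqrt t+|x|)^C\sum_j\|(\delta_j)_t(x)\|_u.
\]
Note that $\int|\delta_j|\leq2$.

If $j$ is active, points outside $J_j$ are at distance at least $N\sqrt t/2$
from the support of $\delta_j$, and $\sqrt t+L\leq e^{CN}$. By
Lemma~\ref{lem:heat}(b), the $j$th term has integral at most
$t^{-m-1}e^{CN-cN^2}$ outside $J_j$.

If $j$ is not active, put $z=\sqrt t/R'>N$. Then $\sqrt t+L\leq ze^{CN}$. By
Lemma~\ref{lem:heat}(c), the $j$th term has integral at most
$t^{-m-1}z^{C-N^2}e^{CN}\leq t^{-m-1}2^{-N^2}$.

Summing over sites, the complement of the zones contributes $O(t^{-m-1})$ in
norm.

\emph{Step 4: inside a zone.}
We claim that every active site satisfies
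\begin{equation}
 \Bigl\|\int_{J_j}[\Phi(\mu_t)-\Phi(\mu_t^g)]\dd x
 -\one_{\{v_I\geq u\}}\,rd\,k_n(t/d^2)\Bigr\|_u\leq CrdN^{10},
 \label{eq:zone}
\end{equation}
where the indicator is frozen at the base point.

Let $x\in J_j$ and $\xi=(x-x_j)/d$. Mass outside the reserved interval lies
at distance at least $N\sqrt t$ from $x$. The mass of $\mu^W$ inside that
interval is at most $Ce^{-cL^2}$. Together they contribute at most
$Ce^{-cN^2}\leq r$ to $\mu_{2t}(x)$. Therefore
\[
 \mu_t(x)\geq cr,\qquad\mu_{2t}(x)\leq Cr+r\,q^n_{2t/d^2}(\xi).
\]
The same bounds hold for $\mu^g$ without the last term. By
Lemma~\ref{lem:heat}(a), $\|\Phi(\mu^g_t(x))\|_u\leq CrN$ on $J_j$. Likewise
$\|\Phi(\mu_t(x))\|_u\leq CrN$ wherever $q^n_{2t/d^2}(\xi)\leq1$.

If $\sqrt t>Nd$, this last condition holds for all $\xi$, and $v_I<u$. So
\eqref{eq:zone} follows in that case.

If $\sqrt t\leq Nd$, the condition holds for $|x-x_j|\geq R/2$. On the
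central interval $|x-x_j|\leq R/2$ we compare $\mu$ with the density
$\lambda=r(1+q^n(\xi))$. Apart from the mass of $\mu^W$, the two agree within
distance $R$ of $x_j$, and $R\geq N\sqrt t$. Hence
$|\mu-\lambda|_{2t}(x)\leq Ce^{-cN^2}$. Their convex combinations satisfy
Lemma~\ref{lem:heat}(a) with $\ell=CN$. By \eqref{eq:compare},
\[
 \|\Phi(\mu_t(x))-\Phi(\lambda_t(x))\|_u\leq e^{CN-cN^2}\leq r.
\]
Now
\[
 \Phi(\lambda_t(x))=r\log r\,\bigl(1+q^n_{t/d^2}(\xi)\bigr)
 +r\,\Phi\bigl(1+q^n_{t/d^2}(\xi)\bigr).
\]
Over the central interval, the first term has an integral of norm at most
$CrNR$. By Lemma~\ref{lem:upper}(b), the integral of the second is
$rd\,k_n(t/d^2)$ up to $Crdn$ in norm. This proves \eqref{eq:zone} if
$v_I\geq u$. If $v_I<u$, then $u-v\geq-1$, and Lemma~\ref{lem:upper}(c) shows
that $rd\,k_n(t/d^2)$ itself has norm at most $Crdn^2$. The claim follows.

For an active site, $t^mrd\leq CN^{16m-K}$. After multiplication by $t^m$,
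the errors in \eqref{eq:zone} thus sum to at most
$C\sum_{N\geq u/2}N^{16m+14-K}\leq C/u$. Every site with $v_I\geq u$ is
active. By \eqref{eq:level} and Step~3, $t^m(H_{\mu^g}-H_\mu)$ is within
$C/u$ in norm of
\begin{equation}
 \sum_{j:\,v_I\geq u}a\,\psi_n^+(v)\,e^{m(\cdot-v)}k_n(e^{\cdot-v}).
 \label{eq:sum}
\end{equation}
This series is understood derivative by derivative at the base point. For
each order it converges absolutely, since the zone integrals and the errors
do.

\emph{Step 5: from the sum to the convolution.}
Fix $n$ and $I$ with $v_I\geq u$. By Lemma~\ref{lem:upper}(a), the function
$\psi_n^+(v)e^{m(u'-v)}k_n(e^{u'-v})$ is holomorphic and bounded by $C$ for
$|u'-u|\leq1/n$ and $|v-v_I|\leq1/n$. On $I$, its Taylor polynomial in $v$ of
degree $2N^2-1$ approximates it within $C4^{-2N^2}$. By
Lemma~\ref{lem:calc}(b), the terms of \eqref{eq:sum} that belong to $(n,I)$
add up to $\int_I\psi_n^+(v)w_n(\cdot-v)\dd v$, with an error of norm at most
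$Ce^{An}4^{-2N^2}$. These errors sum to at most $C/u$.

It remains to account for the rest of $\psi_n^+*w_n$. Values $v\leq u-1$
contribute nothing at the base point, because $w_n$ vanishes on
$[1,\infty)$. All other omitted values lie in $[u-1,u+1]$. By
Lemma~\ref{lem:upper}(c), they contribute at most $Cn^{2-K}u^{-K}$ in norm.
Finally, $b_n*w_n$ is holomorphic and bounded by $Cn^{2-K}u^{-K}$ on the disc
of radius $\frac12$ about $u$. Summing over $n$, we find that \eqref{eq:sum}
is within $C/u$ of $\sum_n\psi_n*w_n=f-f_0$. Since $\|f_0\|_u\leq C/u$, this
proves (iii).
\end{proof}

\section{Completion and consequences}
\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Let $\cK$ be the set of real $f\in C^\infty(\R)$ that vanish on
$(-\infty,u_0]$ and satisfy $\|f\|_u\leq u^{-1/3}$ for $u\geq u_0$. It is
nonempty and convex. It is compact in $C^\infty(\R)$ by the Arzel\`a--Ascoli
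theorem and Fatou's lemma.

\emph{Step 1: splitting $f\in\cK$.}
Put $\chi_j=\chi(\cdot-j)-\chi(\cdot-j+1)$. These functions form a partition
of unity, and $\chi_j$ is supported in $[j-1,j+1]$. Fix a real smooth $\eta$
supported in $[-1,1]$, with integral $1$ and vanishing moments of orders
$1,\dots,10K$. For $j\geq1$ define
\[
 \eta_j(u)=j^{1/10}\eta(j^{1/10}u),\qquad
 f_j=\chi_j\,(\eta_j*f),\qquad f^\sharp=f-\sum_{j\geq1}f_j.
\]
Then $f_j=0$ for $j\leq u_0-2$. Placing derivatives on $\eta_j$ gives
\begin{equation}
 \|f_j^{(i)}\|_v\leq Cj^{i/10-1/3},\qquad0\leq i\leq3,\quad v\in\R.
 \label{eq:fj}
\end{equation}
By Taylor's formula,
\[
 |(f-\eta_j*f)^{(k)}|\leq Cj^{-K}(k+10K)!^2A^{-k}\leq Cj^{-K}k!^2(2/A)^k.
\]
Leibniz's rule now shows that $f^\sharp=\sum_j\chi_j(f-\eta_j*f)$ satisfies
\eqref{eq:class}, with $B$ independent of $u_0$ and $f$.

\emph{Step 2: an approximate solution.}
Define
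\[
 g=g_0+\sum_{j\geq1}\bigl[(m-1-\partial)(m-\partial)f_j\bigr]
 (\,\cdot-\log(2mj)).
\]
The supports of the terms have bounded overlap. So \eqref{eq:fj} gives
$\|g-g_0\|_v+\|g'\|_v\leq Cu_0^{-1/30}$, and $g$ is admissible for large
$u_0$. By \eqref{eq:inverse},
\[
 \cT g(\,\cdot+\log(2mu))=c_*+\sum_jf_j(\,\cdot+\log(u/j)).
\]
Only terms with $|j-u|\leq1$ matter at the base point $u$. By \eqref{eq:fj},
removing their shifts $\log(u/j)$ costs at most $C/u$ in norm.

Let $\mu[f]$ be the measure that Proposition~\ref{prop:implant} assigns to
$g$ and $f^\sharp$. Put
\[
 \cE(f)=t^m(H_W-H_{\mu[f]})-c_*-f.
\]
Propositions~\ref{prop:tail} and~\ref{prop:implant} give
\begin{equation}
 \|\cE(f)\|_u\leq Cu^{-1/2},\qquad u\geq u_0,\quad f\in\cK.
 \label{eq:error}
\end{equation}

\emph{Step 3: the fixed point.}
Set
\[
 \mathcal S(f)=\bigl(1-\chi(\cdot-u_0)\bigr)\bigl(F-\cE(f)\bigr),
\]
extended by zero to $u\leq u_0$. By \eqref{eq:F} and \eqref{eq:error},
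$\|\mathcal S(f)\|_u\leq Cu^{-1/2}\leq u^{-1/3}$ once $u_0$ is large. Thus
$\mathcal S$ maps $\cK$ into itself.

To check continuity, take a convergent sequence in $\cK$. The corresponding
$g$, $f^\sharp$, and $\delta$ converge pointwise, and the $\pi_g$ converge
uniformly. The nonnegative functions $\rho_g+\delta$ have convergent
integrals $\int\rho_g$, so they converge in $L^1$ by Scheff\'e's lemma. Hence
the measures $\mu[f]$ converge in total variation. Their second moments are
bounded, so dominated convergence gives convergence of $H_{\mu[f]}(t)$ for
each $t$. On the compact set $\cK$, pointwise convergence implies convergence
in $C^\infty(\R)$. Therefore $\mathcal S$ is continuous.

A continuous self-map of a nonempty compact convex subset of a locally convex
space has a fixed point, by the Schauder--Tychonoff theorem
\cite[Theorem~5.28]{Rudin}. Let $f=\mathcal S(f)$, and let $Y$ have law
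$\mu[f]$. For $u\geq u_0+1$ we have $f+\cE(f)=F$. This says that $H_W-H_Y=D$
for $t\geq T=e^{u_0+1}$.

Each $\delta_j$ has integral zero and satisfies $\delta_j\geq-\rho_g$. So
$\int|\delta_j|$ is at most twice the mass of $\rho_g$ on its support. With
\eqref{eq:v0}, this gives the total variation bound. It also shows that the
moments of $\delta$ of order less than $2m$ converge absolutely, and hence
vanish. Finally, $\mu[f]\geq c\rho_g$ gives $\E Y^{2m}=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be Gaussian, and suppose that $\mmse_Y=\mmse_X$ on $[0,s_0]$. The
values at $s=0$ show that the variances agree. By \eqref{eq:immse},
$Y+\sqrt tZ$ has maximal entropy for its variance when $t\geq1/s_0$, so it is
Gaussian. Dividing characteristic functions shows that $Y$ is Gaussian, and
thus congruent to $X$.

Now let $X$ be non-Gaussian. Since Gaussian laws are determined by their
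moments, there is a least $m\geq3$ with $\kappa_m(X)\neq0$. Let $W$ be
Gaussian with the mean and variance of $X$. By \eqref{eq:deficit},
Theorem~\ref{thm:real} applies to $D=H_W-H_X$ with
$c_*=\kappa_m(X)^2/(2\,m!)$. It yields $Y$ with $H_Y=H_X$ on $[T,\infty)$.
Hence $\mmse_Y=\mmse_X$ on $[0,1/T]$. As $\E Y^{2m}=\infty$, the two laws are
not congruent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whole}]
The variable $X_1=X+Z$ is non-Gaussian, satisfies \eqref{eq:subg}, and has a
positive continuous density. Infinitely many of its cumulants are nonzero.
Otherwise its moment-generating function, which is entire of order at most
two, would be the exponential of a quadratic polynomial. Choose
$m>\max(k,2)$ with $\kappa_m(X_1)\neq0$.

For $i=m,m+1$, let $p_i$ be a polynomial with
$\int_0^1x^jp_i\dd x=\one_{\{j=i\}}$ for $0\leq j\leq m+1$. For
$\theta\in[0,1]$, define $W_\theta$ by adding
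$\eta(p_m+\theta p_{m+1})\one_{[0,1]}$ to the density of $X_1$. Take
$\eta\neq0$ small, with sign opposite to that of $\kappa_m(X_1)$. Then
$W_\theta$ has a density bounded below on $[0,1]$ and is within
$\varepsilon/2$ of $X_1$. It has the same moments as $X_1$ of order less than
$m$, and
\[
 \kappa_m(W_\theta)^2=(\kappa_m(X_1)+\eta)^2<\kappa_m(X_1)^2.
\]
By \eqref{eq:deficit} and Theorem~\ref{thm:real}, there is $Y_\theta$ within
$\varepsilon/2$ of $W_\theta$ such that $H_{Y_\theta}=H_{X_1}$ on
$[T_\theta,\infty)$. It has the same moments as $W_\theta$ of order less than
$2m$.

For some finite $T$, uncountably many $\theta$ satisfy $T_\theta\leq T$. If
$\sigma^2\geq1+T$, then for each such $\theta$ the variable
$Y_\theta+\sqrt{\sigma^2-1}\,Z$ has the same entropy as $X_\sigma$ at every
$t>0$. By \eqref{eq:immse} the MMSE curves coincide. Convolution preserves
the agreement of moments and does not increase total variation. Distinct
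values of $\theta$ give distinct values of $\kappa_{m+1}$, whereas congruent
laws have the same $|\kappa_{m+1}|$. So uncountably many of these laws are
pairwise incongruent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rational}]
Apply Theorem~\ref{thm:real} with $W$ standard Gaussian and
$D(t)=(1+t)^{-m}$. Condition \eqref{eq:F} follows from
Lemma~\ref{lem:calc}(b). For $v\geq1+T$, the variable $Y+\sqrt{v-1}\,Z$ has
entropy $\frac12\log(2\pi e(v+t))-(v+t)^{-m}$ at every $t>0$. Divide it by
$\sqrt v$ and differentiate \eqref{eq:immse}. This gives the stated formula
with $\varepsilon=2mv^{-m}$.
\end{proof}

\begin{example}[Symmetric binary input]
Let $X=\pm1$ with equal probabilities. For large $\sigma$, the strongly
log-concave mixture $\frac12N(-1,\sigma^2)+\frac12N(1,\sigma^2)$ is not
determined by its MMSE curve. It is determined among finite Gaussian mixtures
\cite[Theorem~1.5]{Lara}. Its even cumulants alternate in sign, so it is also
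determined among laws that have all moments and a negative fourth cumulant
\cite[Section~2.3]{MPS}. Theorem~\ref{thm:whole} shows that ``all moments''
cannot be replaced there by any fixed finite number of moments.

The law of $X$ itself is determined by its whole curve among laws of finite
variance, by a result of Badalov reported in \cite[Section~1.5]{Lara}. Thus
Theorem~\ref{thm:whole} does not extend to $\sigma=0$ in general.
\end{example}

For a light-tailed input, the first departure of the MMSE from the Gaussian
curve is measured by a squared cumulant. The proof shows that a power tail
can cause the same departure, and can be tuned until the two causes are
indistinguishable on a whole interval of SNR.

The argument does not give an effective threshold for $\sigma$, and it does
not decide whether every $\sigma>0$ works in Theorem~\ref{thm:whole}. It also
says nothing about two laws that are both sub-Gaussian, because the laws it
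constructs always have a power tail.

\appendix
\section{Proof-dependency summary}

The parameters are fixed in the following order.
\begin{enumerate}[label=(\roman*)]
\item The exponent $m$ determines $K$, and $K$ determines $A$ through
\eqref{eq:KA}. This is possible because Lemma~\ref{lem:lower} does not
involve $A$.
\item The data $W,c_*,\varepsilon$ determine the start $v_0$ of the tail
through \eqref{eq:v0}.
\item The splitting in Section~\ref{sec:end} determines $B$. This fixes the
constant in \eqref{eq:error}, because Propositions~\ref{prop:tail}
and~\ref{prop:implant} are uniform in $g$, $f$, and $u_0$.
\item The integer $u_0$ is chosen last. Every site has $N\geq u_0$, so this
choice also covers each inequality in Section~\ref{sec:implant} that needs
$N$ to be large.
\end{enumerate}

\end{document}
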